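\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brt}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Conformal optimization of eigenvalues with symmetries\\ via convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

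\begin{abstract}
We give a short proof of Vinokurov's existence and regularity theorems for metrics that maximize a Laplace or Steklov eigenvalue among the group-invariant metrics of a conformal class. The harmonic map inducing the maximizer is found as a test map, by taking the element of least norm in a convex set. Concentration is controlled by cutting a single annulus. The proof uses no derivatives of eigenvalues, no multiplicity bounds and no bubble tree.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Consider a compact connected surface $\Sigma$, a conformal class $[g]$ on it, and a group $\G$ of conformal transformations. We write
\[
0=\lambda_0(g)<\lambda_1(g)\le\cdots
\qquad\text{and}\qquad
0=\sigma_0(g)<\sigma_1(g)\le\cdots
\]
for the eigenvalues of the Laplacian $\Delta_g\ge0$ when $\partial\Sigma=\varnothing$, and for the Steklov eigenvalues when $\partial\Sigma\neq\varnothing$. The quantities of interest are
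\begin{align*}
\Lambda_k(\Sigma,[g];\G)&=\sup_{\tilde g}\lambda_k(\tilde g)\operatorname{Area}_{\tilde g}(\Sigma),\\
\mathfrak S_k(\Sigma,[g];\G)&=\sup_{\tilde g}\sigma_k(\tilde g)\operatorname{Length}_{\tilde g}(\partial\Sigma),
\end{align*}
where $\tilde g$ ranges over the smooth $\G$-invariant metrics in $[g]$. For the problem to make sense, such a metric must exist, as it always does for finite $\G$. We therefore take $g$ to be invariant. Nothing else is required of $\G$.

For the trivial group, the suprema are attained unless it is equally good to split off spheres or disks; see \cite{NS15,Pet18,KNPP22} for the Laplacian and \cite{Pet19} for the Steklov problem. Vinokurov \cite{Vin25a} simplified the proofs and extended them to discrete groups, for which the spheres and disks come in whole orbits. Our purpose is to give a simpler proof of his two existence theorems.

\subsection{Regularity and existence of the maximizers}

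For an invariant set $M\subset\Sigma$, let $\mathbb N_\G(M)$ be the additive semigroup generated by $0$ and the cardinalities of the finite orbits in $M$. A map $\Phi\colon\Sigma\to\R^n$ is \emph{equivariant} if $\Phi\circ\gamma=\tau(\gamma)\Phi$ for an orthogonal representation $\tau$ of $\G$. The maximum of the empty set is $-\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{Vin25a}}]\label{thm:main}
Suppose that $\partial\Sigma=\varnothing$ and $k\ge1$. Then
\[
\Lambda_k(\Sigma,[g];\G)\ge
\max_{\substack{b\in\mathbb N_\G(\Sigma)\\ 1\le b\le k}}
\{\Lambda_{k-b}(\Sigma,[g];\G)+8\pi b\}.
\]
Unless equality holds, some nonconstant smooth equivariant harmonic map $\Phi\colon\Sigma\to\Sph^{n-1}$ satisfies
\[
\lambda_k(|d\Phi|_g^2\,g)=1,\qquad
\Lambda_k(\Sigma,[g];\G)=\int_\Sigma|d\Phi|_g^2\,dv_g .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Vin25a}}]\label{thm:stek}
Suppose that $\partial\Sigma\neq\varnothing$ and $k\ge1$. Then
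\[
\mathfrak S_k(\Sigma,[g];\G)\ge
\max_{\substack{b\in\mathbb N_\G(\partial\Sigma)\\ 1\le b\le k}}
\{\mathfrak S_{k-b}(\Sigma,[g];\G)+2\pi b\}.
\]
Unless equality holds, some nonconstant smooth equivariant free boundary harmonic map $\Phi\colon\Sigma\to\mathbb B^n$ satisfies
\[
\sigma_k(|\partial_\nu\Phi|^2g)=1,\qquad
\mathfrak S_k(\Sigma,[g];\G)=\int_{\partial\Sigma}|\partial_\nu\Phi|\,ds_g=\int_\Sigma|d\Phi|_g^2\,dv_g .
\]
\end{theorem}

\begin{remark}
The metric $|d\Phi|_g^2\,g$ may have zeros, and its eigenvalues are those of its area measure, see \eqref{eq:eigen}. The function $|\partial_\nu\Phi|$ is positive by Hopf's lemma for $|\Phi|^2$, and any positive extension of it to $\Sigma$ may be used.
\end{remark}

\subsection{Ideas of the proof}

The shortest earlier argument known to us is that of \cite{Vin26}, where the results are stated without a group action. As in \cite{Kok14}, it starts from a weak$^*$ limit $\mu$ of an arbitrary maximizing sequence. Atoms of $\mu$ are excluded by a bubbling analysis such as that of \cite{Vin25a}. One then computes the Clarke subdifferential of $\lambda_k$ at $\mu$, allowing $\lambda_k$ to lie at the edge of the essential spectrum. This yields a harmonic map to the unit sphere of $\ell^2$, which still has to be proved smooth and of finite rank, cf.\ \cite[Section 5]{Vin25b}.

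We keep the weak$^*$ limit and replace the other three steps. Let $L_k$ stand for either supremum.
\begin{enumerate}
\item \emph{A test map replaces the first variation.} Every closed invariant subspace of $H^1$ of codimension at most $k$ contains the components of a map $\Phi$ with $|\Phi|\ge1$ and energy at most $L_k$. Otherwise the smallest defect $(1-|\Phi|^2)_+$ would be a density that does better than the supremum. Testing a maximizing measure with $\Phi$, we find that the components of $\Phi$ are eigenfunctions.
\item \emph{Finite rank comes before regularity.} The test function $1+|u|$ bounds the mass of $\Delta u$ for every eigenfunction $u$. So the eigenspace is finite-dimensional, and the classical regularity theorems apply.
\item \emph{One cut replaces the bubble tree.} We move a neighborhood of an atom onto the round sphere or the disk, without examining the scales inside it, and apply the sharp inequality there. The same cut proves the lower bounds.
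\end{enumerate}

Several ingredients have earlier sources. Test maps go back to Hersch \cite{Her70}. Karpukhin and Stern \cite{KS24} constructed them by min-max for $k=1,2$ and obtained regularity from the case of equality. Ambrosio and Siclari \cite{AS26}, following \cite{Kok14}, derive $|\Phi|\ge1$ by convex separation in the eigenspace of a stationary measure. A duality between first eigenvalues and maps to $\ell^2$ appears, for a different problem, in \cite{Nay25}. The use of trace-class operators for compactness and Lemma~\ref{lem:form}(1) come from \cite{Vin25b}, and the formulation through the index from \cite{GNS16,KNPP22}. The lower bounds are versions of the gluing results of \cite{CE03,FS20}.

Beyond textbook analysis, the proof uses only the three facts in Proposition~\ref{prop:known}, all of which are also used in \cite{Vin25a}. One of them, the inequality on the sphere, was originally deduced from an existence theorem. Appendix~\ref{app} removes this dependence.

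\section{Preliminaries}

\subsection{Eigenvalues of measures}

Both problems are handled at once with the following notation.
\[
\begin{array}{c|ccccc}
 & M & m & L_k & c & P\\ \hline
\partial\Sigma=\varnothing & \Sigma & v_g & \Lambda_k(\Sigma,[g];\G) & 8\pi & \mathbb C\\
\partial\Sigma\ne\varnothing & \partial\Sigma & s_g & \mathfrak S_k(\Sigma,[g];\G) & 2\pi & \{\operatorname{Im}z\ge0\}
\end{array}
\]
Note that $L_0=0<L_1$. The model surface $S=P\cup\{\infty\}$ is conformally a sphere or a disk, and $L_k(S)$ denotes its supremum for the trivial group. We put $E(u,\psi)=\int\brt{du,d\psi}dv_g$ and $E(u)=E(u,u)$; both are conformally invariant. The restriction map from $H^1=H^1(\Sigma)$ to $L^4(m)$ is compact.

\begin{proposition}\label{prop:known}
The following statements hold.
\begin{enumerate}
\item $L_k<\infty$ \textup{\cite[Theorem $A_k$]{Kok14}}.
\item $L_k(S)\le ck$; see \textup{\cite{KNPP21}} for the sphere and \textup{\cite{HPS75}} for the disk.
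\item Let $\Phi\in H^1(\Sigma,\R^n)$ satisfy $|\Phi|=1$ $m$-a.e. Suppose that $E(\Phi,Y)=0$ for all $Y\in H^1(\Sigma,\R^n)$ with $\brt{\Phi,Y}=0$ $m$-a.e. Then $\Phi$ is smooth on $\Sigma$. It is a harmonic map to $\Sph^{n-1}$ if $\partial\Sigma=\varnothing$ \textup{\cite{Hel90}}, and a free boundary harmonic map to $\mathbb B^n$ otherwise \textup{\cite{LP17}}.
\end{enumerate}
\end{proposition}

By a \emph{measure} we mean a finite nonnegative Radon measure on $M$. It is \emph{continuous} if it has no atoms, and an \emph{$L^\infty$ measure} if it has a bounded density with respect to $m$. For $\mu\ne0$, one sets
\begin{equation}\label{eq:eigen}
\lambda_k(\mu)=\inf_{\dim V=k+1}\ \sup_{u\in V\setminus\{0\}}\frac{E(u)}{\int u^2d\mu},
\end{equation}
where $V$ consists of Lipschitz functions on $\Sigma$. The area and boundary measures of a metric give its Laplace and Steklov eigenvalues. Define
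\[
Q_\mu(u)=E(u)-\int u^2d\mu .
\]
A \emph{negative space} for $\mu$ is a finite-dimensional space of Lipschitz functions on which $Q_\mu$ is negative definite. For a relatively open set $U\subset\Sigma$, let $\ind(\mu,U)$ be the supremum of the dimensions of the negative spaces compactly supported in $U$, and let $\ind\mu=\ind(\mu,\Sigma)$. Thus $\lambda_k(\mu)\ge1$ exactly when $\ind\mu\le k$.

We will repeatedly use that $\ind(\mu,U)\le k$ if and only if $Q_\mu\ge0$ on a subspace of codimension at most $k$ of the Lipschitz functions compactly supported in $U$. Such a subspace is given by the $Q_\mu$-orthogonal complement of a maximal negative space.

\begin{lemma}\label{lem:sup}
Let $\mathcal C_k$ be the set of invariant $L^\infty$ measures of index at most $k$. Then $L_k=\sup_{\mu\in\mathcal C_k}\mu(M)$.
\end{lemma}

\begin{proof}
If $\mu$ comes from an invariant metric, then $\lambda_k(\mu)\mu\in\mathcal C_k$. This proves the inequality $\le$.

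Conversely, let $0\ne\rho m\in\mathcal C_k$. On a subspace of codimension at most $k$ we have $\int\rho u^2dm\le E(u)$. There the Poincar\'e--Sobolev inequality gives
\[
\norm{u}_{L^4(m)}^2\le C_\rho\Big(E(u)+\int\rho u^2dm\Big)\le2C_\rho E(u).
\]
The functions $\rho_t=e^{-t\Delta_M}\rho+t$ are smooth, positive and invariant, and tend to $\rho$ in $L^2(m)$ as $t\to0$. Each $\rho_tm$ comes from an invariant metric; in the Steklov case, extend $\rho_t$ harmonically. On the same subspace,
\[
\int\rho_tu^2dm\le\big(1+2C_\rho\norm{\rho_t-\rho}_{L^2(m)}\big)E(u).
\]
Hence $\lambda_k(\rho_tm)\ge1-o(1)$, and $L_k\ge\int\rho\,dm$.
\end{proof}

Put $B_r=\{z\in P:|z|<r\}$. Every point of $M$ is the center of a conformal coordinate $z$ with values in $P$, which identifies a neighborhood of it with $B_1$. We call such a neighborhood a \emph{patch}. Let $\eta_{r,R}$ equal $1$ on $B_r$, vanish outside $B_R$, and be affine in $\log|z|$ in between. Then
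\begin{equation}\label{eq:log}
E(\eta_{r,R})\le\frac{2\pi}{\log(R/r)}.
\end{equation}
If $\mu$ is continuous and $u$ is Lipschitz, it follows that $Q_\mu((1-\eta_{r^2,r})u)\to Q_\mu(u)$ as $r\to0$. This proves the next lemma.

\begin{lemma}\label{lem:points}
Let $\mu$ be continuous and let $F\subset M$ be finite. Every negative space for $\mu$ can be replaced by one of the same dimension that vanishes on a neighborhood of $F$. \qed
\end{lemma}

\subsection{Measures as bilinear forms}

\begin{lemma}\label{lem:form}
Let $\mu$ be a continuous measure of finite index.
\begin{enumerate}
\item There is a constant $C$ such that all Lipschitz functions satisfy
\begin{equation}\label{eq:form}
\int u^2d\mu\le E(u)+C\int u^2dv_g .
\end{equation}
So restriction extends to a bounded map $J\colon H^1\to L^2(\mu)$. We use $J$ to define the values of an $H^1$ function $\mu$-a.e., and thus extend $Q_\mu$ and \eqref{eq:form} to $H^1$.
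\item If $\Phi\in H^1(\Sigma,\ell^2)$ and $G\colon\ell^2\to\R$ is Lipschitz, then $J(G(\Phi))=G(J\Phi)$. If $\Phi$ lies in a closed set $Z\subset\ell^2$ $m$-a.e., then it does so $\mu$-a.e.
\item The space $N=\{u\in H^1: E(u,\psi)=\int u\psi\,d\mu\text{ for all }\psi\in H^1\}$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $p\in M$, Lemma~\ref{lem:points} provides a negative space of maximal dimension that vanishes on a neighborhood $U$ of $p$. By maximality, $\ind(\mu,U)=0$. Trivially $\ind(\mu,\Sigma\setminus M)=0$ as well. Choose finitely many smooth functions $\zeta_i$, each supported in one of these open sets, with $\sum\zeta_i^2=1$. Then
\[
0\le\sum Q_\mu(\zeta_iu)=Q_\mu(u)+\int u^2\sum|d\zeta_i|^2dv_g .
\]

(2) Approximate $\Phi$ in $H^1$ by Lipschitz maps $\Phi_j$ with finitely many nonzero components. The functions $G(\Phi_j)$ are bounded in $H^1$ and tend to $G(\Phi)$ in $L^2(v_g)$, hence weakly in $H^1$. They also tend to $G(J\Phi)$ in $L^2(\mu)$, which proves the first claim. For the second, take $G=\dist(\cdot,Z)$. Then $G(\Phi)=0$ in the closed case, and $G(\Phi)\in H^1_0$ in the Steklov case. In both cases $J(G(\Phi))=0$.

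(3) For $u\in N$ we have $E(u)=\int u^2d\mu$. These two terms cancel when \eqref{eq:form} is applied to $1+|u|$, leaving
\begin{equation}\label{eq:L1}
2\int|u|\,d\mu\le C\int(1+|u|)^2dv_g .
\end{equation}
Suppose that $u_1,u_2,\ldots\in N$ are orthonormal in $L^2(v_g)$. Solve $\Delta_g\psi_j+\psi_j=u_j$, with the Neumann condition if $\partial\Sigma\ne\varnothing$. Since $u_j\to0$ weakly in $L^2$, we have $\psi_j\to0$ weakly in $H^2$, and hence uniformly. Now \eqref{eq:L1} gives the contradiction
\[
1=E(u_j,\psi_j)+\int u_j\psi_j\,dv_g=\int u_j\psi_j\,d(\mu+v_g)\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Cutting an annulus}

For $0<r<1$, put $\theta_r=(1+1/|\log r|)^{-2}$, so that $\theta_r\to1$ as $r\to0$.

\begin{lemma}\label{lem:cut}
Fix disjoint patches around finitely many points $p\in M$, and let $0<r<1$. To each Lipschitz function $u$ on $\Sigma$ one can assign, linearly in $u$, numbers $a_p$ and Lipschitz functions $u'$ on $\Sigma$ and $u_p$ on $S$ such that
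\begin{itemize}
\item $u'=u$ outside the sets $B_r$, and $u'=a_p$ on the set $B_{r^2}$ around $p$;
\item $u_p=u$ on $B_{r^3}$ in the coordinate at $p$, and $u_p=a_p$ on $S\setminus B_{r^2}$;
\item $E(u')+\sum_pE(u_p)\le\theta_r^{-1}E(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z=e^{t+i\vartheta}$ on each annulus $r^3\le|z|\le r$, and compute $L^2$ norms there in the metric $dt^2+d\vartheta^2$. Decompose $u=\bar u+w$, where $\bar u(t)$ is the mean over $\vartheta$. Wirtinger's inequality, on the circle or on $[0,\pi]$, gives $\norm{w}\le\norm{dw}$. Put $\epsilon=1/|\log r|$ and $\chi=\epsilon\,|t-2\log r|\in[0,1]$. Then
\[
\norm{d(\chi w)}\le\norm{dw}+\epsilon\norm{w}\le(1+\epsilon)\norm{dw}.
\]
Let $\tilde u=\bar u+\chi w$ on the annuli and $\tilde u=u$ elsewhere. This function is Lipschitz, since $\chi=1$ for $|z|\in\{r^3,r\}$. Both $w$ and $\chi w$ have zero mean in $\vartheta$, so they are $E$-orthogonal to $\bar u$. Hence $E(\tilde u)\le\theta_r^{-1}E(u)$.

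On the curve $|z|=r^2$ around $p$, the function $\tilde u$ equals a constant $a_p$. Cut $\Sigma$ along these curves. Extending the outer piece of $\tilde u$ by constants gives $u'$, and extending the inner pieces gives the $u_p$.
\end{proof}

We will combine this lemma with the following measure on the model surface $S$:
\[
\beta=\frac{8\,dx\,dy}{(1+|z|^2)^2}\quad\text{for the sphere},\qquad
\beta=\frac{2\,dx}{1+x^2}\quad\text{for the disk}.
\]
It is twice the area measure of the unit sphere, or the length measure of the unit circle. So it has mass $c$ and index $1$.

\section{Proof of existence and regularity}

\subsection{Constructing a test map}

\begin{proposition}\label{prop:test}
Let $H\subset H^1$ be a closed invariant subspace of codimension at most $k$. There is a map $\Phi\in H^1(\Sigma,\ell^2)$ with components in $H$ such that
\begin{equation}\label{eq:test}
|\Phi|\ge1\quad m\text{-a.e.},\qquad E(\Phi)\le L_k .
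\end{equation}
\end{proposition}

\begin{proof}
If $1\in H$, a constant map will do. Otherwise $k\ge1$, and $E$ is an equivalent inner product on $H$ by Rellich's theorem. Consider the invariant set
\[
K=\Big\{\sum_{i=1}^\infty\phi_i^2\ :\ \phi_i\in H,\ \sum_{i=1}^\infty E(\phi_i)\le L_k\Big\}\subset L^2(m).
\]
This set is convex and weakly compact. Indeed, the corresponding operators $T=\sum\phi_i\otimes\phi_i$ on $(H,E)$ are exactly the nonnegative self-adjoint operators of trace at most $L_k$. They form a convex weak$^*$ compact set in the dual of the space of compact operators. For $h\in L^2(m)$, the form $\int hu^2dm$ is represented by a compact operator $A_h$, because $H\to L^4(m)$ is compact. The identity $\int h\sum\phi_i^2\,dm=\tr(TA_h)$ shows that $T\mapsto\sum\phi_i^2$ is well defined, affine, and continuous from the weak$^*$ to the weak topology.

It follows that
\[
D=\{h\in L^2(m): h\ge1-f\text{ for some }f\in K\}
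\]
is closed, convex and invariant. Let $\rho$ be its element of least norm. Being unique, $\rho$ is invariant. By minimality, $\rho=(1-f)_+$ for some $f\in K$, so $0\le\rho\le1$. We have to show that $\rho=0$.

If $u\in H$ and $E(u)=L_k$, then $1-u^2\in D$. Minimality of $\rho$ gives $\int\rho(1-u^2)\,dm\ge\int\rho^2dm$, that is,
\[
\int\rho u^2dm\le\int(\rho-\rho^2)\,dm .
\]
If $\rho\ne0$, we can choose $t>0$ with
\[
t\int(\rho-\rho^2)\,dm\le L_k<t\int\rho\,dm .
\]
Then $Q_{t\rho m}\ge0$ on $H$. So $t\rho m$ belongs to $\mathcal C_k$ and has mass greater than $L_k$, contrary to Lemma~\ref{lem:sup}.
\end{proof}

\subsection{Regularity of continuous maximizers}

\begin{proposition}\label{prop:reg}
Every invariant continuous measure $\mu$ with $\ind\mu\le k$ satisfies $\mu(M)\le L_k$. If equality holds and $k\ge1$, then $\lambda_k(\mu)=1$ and
\begin{equation}\label{eq:density}
\mu=|d\Phi|_g^2\,v_g\quad(\partial\Sigma=\varnothing),\qquad
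\mu=|\partial_\nu\Phi|\,s_g\quad(\partial\Sigma\ne\varnothing).
\end{equation}
Here $\Phi$ is a smooth equivariant harmonic map to a sphere, respectively a free boundary harmonic map to a ball, and $E(\Phi)=L_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:form}(1), $Q_\mu$ is represented on $H^1$ by a bounded self-adjoint operator. This operator commutes with $\G$ and has kernel $N$. Let $H\supset N$ be its spectral subspace for $[0,\infty)$. Then $H$ is invariant, $Q_\mu\ge0$ on $H$, and $Q_\mu>0$ on $H\setminus N$. Since $Q_\mu$ is negative definite on $H^\perp$ and Lipschitz functions are dense, $H$ has codimension at most $k$.

Take $\Phi$ from Proposition~\ref{prop:test}. By Lemma~\ref{lem:form}(2), $|\Phi|\ge1$ also holds $\mu$-a.e., and so
\begin{equation}\label{eq:chain}
\mu(M)\le\int|\Phi|^2d\mu\le E(\Phi)\le L_k .
\end{equation}
From now on, assume $\mu(M)=L_k>0$. Then equality holds throughout \eqref{eq:chain}, so all components $\phi_i$ of $\Phi$ lie in the finite-dimensional space $N$.

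\textbf{Equivariance.} The conditions \eqref{eq:test} are linear inequalities for the tensor $T=\sum\phi_i\otimes\phi_i\in N\otimes N$. The nonnegative symmetric tensors satisfying them form a nonempty closed convex invariant set. Its element of least norm is invariant. Write that element as $\sum_{i=1}^n\phi_i\otimes\phi_i$ with linearly independent $\phi_i\in N$, and replace $\Phi$ by $(\phi_1,\dots,\phi_n)$. Two such decompositions of one tensor differ by a unique orthogonal matrix, so the new map is equivariant. It still satisfies \eqref{eq:test} and \eqref{eq:chain}. Therefore $E(\Phi)=L_k$, $|\Phi|=1$ $\mu$-a.e., and
\begin{equation}\label{eq:weak}
E(\Phi,Y)=\int\brt{\Phi,Y}d\mu\qquad\text{for all }Y\in H^1(\Sigma,\R^n).
\end{equation}

\textbf{The maximum principle.} Let $h=(|\Phi|-1)_+$ and $Y=(1-|\Phi|^{-1})_+\Phi$. Both are Lipschitz functions of $\Phi$, and both vanish $\mu$-a.e. On the set $\{|\Phi|>1\}$ we have
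\[
\brt{d\Phi,dY}=(1-|\Phi|^{-1})|d\Phi|^2+|\Phi|^{-1}|dh|^2\ge|dh|^2,
\]
while $dY$ and $dh$ vanish a.e.\ on its complement. So \eqref{eq:weak} gives $E(h)=0$. Thus $h$ is constant, and the constant is $0$ because $\mu\neq0$. Together with \eqref{eq:test}, this shows that $|\Phi|=1$ $m$-a.e.

\textbf{Smoothness.} If $\brt{\Phi,Y}=0$ $m$-a.e., the same holds $\mu$-a.e., by Lemma~\ref{lem:form}(2) for the pair $(\Phi,Y)$. Then $E(\Phi,Y)=0$ by \eqref{eq:weak}. By Proposition~\ref{prop:known}(3), $\Phi$ is a smooth (free boundary) harmonic map. Taking $Y=\psi\Phi$ in \eqref{eq:weak}, with $\psi$ smooth, and integrating by parts gives \eqref{eq:density}.

Finally, $\lambda_k(\mu)\ge1$ because $\ind\mu\le k$. Lemma~\ref{lem:sup}, applied to $\lambda_k(\mu)\mu\in\mathcal C_k$, gives $\lambda_k(\mu)\le1$.
\end{proof}

\subsection{The mass of an atom}

\begin{lemma}\label{lem:atoms}
Let $\mu_j$ be $L^\infty$ measures with $\ind\mu_j\le k$ that converge weakly$^*$ to $\mu$, and let $\mu^c$ be the continuous part of $\mu$. For $p\in M$, put
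\[
b_p=\min_{U\ni p}\ \liminf_{j\to\infty}\ \ind(\mu_j,U),
\]
where $U$ ranges over the open neighborhoods of $p$. Then $b_p\ge1$ at every atom of $\mu$, and
\begin{gather}
\ind\mu^c+\sum_{p\in M}b_p\le k,\label{eq:count}\\
\mu(\{p\})\le L_{b_p+1}(S)-c.\label{eq:atom}
\end{gather}
\end{lemma}

\begin{proof}
A negative space for $\mu$ is negative for $\mu_j$ when $j$ is large. At an atom, \eqref{eq:log} gives $Q_\mu(\eta_{r^2,r})<0$ for all small $r$, so $b_p\ge1$.

A sum of negative spaces with disjoint supports is negative. Hence the set $F=\{p:b_p\ge1\}$ has at most $k$ points. By Lemma~\ref{lem:points}, any negative space $V$ for $\mu^c$ may be assumed to vanish on disjoint neighborhoods $U_p$ of the points of $F$. It is then negative for $\mu$. For large $j$ we obtain
\[
\dim V+\sum_{p\in F} b_p\le\dim V+\sum_{p\in F}\ind(\mu_j,U_p)\le k,
\]
which proves \eqref{eq:count}.

To prove \eqref{eq:atom}, choose a neighborhood $U$ of $p$ and a subsequence with $\ind(\mu_j,U)=b_p$. Fix $0<r<1$, and take $R$ so large that $\eta=\eta_{1,R}$ satisfies
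\begin{equation}\label{eq:R}
E(\eta)\le\beta(B_{r^2}).
\end{equation}
Rescale a conformal coordinate at $p$ so that it identifies a subset of $U$ with $B_{2R}$. With this identification, define an $L^\infty$ measure on the model surface by
\[
\xi_j=\mu_j|_{B_{r^3}}+\beta|_{S\setminus B_r}.
\]
Let $u$ be a Lipschitz function on $S$. Lemma~\ref{lem:cut}, applied to the surface $S$ at the point $0$, produces $u'$, $u_0$ and $a_0$. The function $\eta u_0$ can be viewed as compactly supported in $U$, and its energy is $E(u_0)+a_0^2E(\eta)$. After imposing $b_p+1$ linear conditions on $u$, we have $Q_{\mu_j}(\eta u_0)\ge0$ and $Q_\beta(u')\ge0$. These inequalities imply
\[
\int_{B_{r^3}}u^2d\mu_j\le E(u_0)+a_0^2E(\eta),\qquad
\int_{S\setminus B_r}u^2d\beta\le E(u')-a_0^2\,\beta(B_{r^2}).
\]
Adding them and using \eqref{eq:R}, we get $\int u^2d\xi_j\le\theta_r^{-1}E(u)$. Thus $\ind(\theta_r\xi_j)\le b_p+1$, and Lemma~\ref{lem:sup} on $S$ yields
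\[
\mu_j(B_{r^3})+\beta(S\setminus B_r)\le\theta_r^{-1}L_{b_p+1}(S).
\]
Since $\mu(\{p\})\le\liminf_j\mu_j(B_{r^3})$, it remains to let $j\to\infty$ and then $r\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:stek}}

\subsubsection{Lower bound}

By iteration, it suffices to prove $L_{l+s}\ge L_l+cs$ whenever $l\ge0$ and $M$ contains an orbit of $s$ points.

First we choose disjoint patches around these points on which $\G$ acts by orthogonal maps. Take a conformal coordinate $z$ at one point $p$ of the orbit, and average $(d_p\gamma)^{-1}\circ z\circ\gamma$ over the compact group of all isometries $\gamma$ fixing $p$. Each of these functions is holomorphic in $z$, has derivative $1$ at $p$, and is real on $\partial\Sigma$. So the average is a conformal coordinate, and each $\gamma$ acts in it as $d_p\gamma$. Rescale it to make the patch small, and transport it along the orbit.

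Let $\mu\in\mathcal C_l$. Let $\beta_r$ be the image of $\beta$ under $z\mapsto r^4z$, which again has index $1$. Define $\mu_r$ to be $\mu$ outside the sets $B_r$, to be $\beta_r$ on each $B_{r^3}$, and to vanish in between. This is an invariant $L^\infty$ measure, and $\mu_r(M)\to\mu(M)+cs$ as $r\to0$.

Cut a Lipschitz function $u$ as in Lemma~\ref{lem:cut}. After imposing $l+s$ linear conditions on $u$, we have $Q_\mu(u')\ge0$ and $Q_{\beta_r}(u_p)\ge0$ for all $p$ in the orbit. Then
\[
\int u^2d\mu_r\le\int (u')^2d\mu+\sum_p\int u_p^2\,d\beta_r
\le E(u')+\sum_pE(u_p)\le\theta_r^{-1}E(u).
\]
So $\theta_r\mu_r\in\mathcal C_{l+s}$. Letting $r\to0$ in Lemma~\ref{lem:sup} gives $L_{l+s}\ge\mu(M)+cs$, and we take the supremum over $\mu$.

\subsubsection{Upper bound and existence}

Choose $\mu_j\in\mathcal C_k$ with $\mu_j(M)\to L_k<\infty$. A subsequence converges weakly$^*$ to an invariant measure $\mu$ of mass $L_k$. The numbers $b_p$ of Lemma~\ref{lem:atoms} are constant on orbits, so $b=\sum b_p\le k$ belongs to $\mathbb N_\G(M)$.

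By \eqref{eq:count} and Proposition~\ref{prop:reg}, $\mu^c(M)\le L_{k-b}$. By \eqref{eq:atom} and Proposition~\ref{prop:known}(2), $\mu(\{p\})\le cb_p$. Therefore
\[
L_k=\mu(M)\le L_{k-b}+cb .
\]
If the inequality in the theorem is strict, this forces $b=0$. Then $\mu$ is continuous, and the case of equality in Proposition~\ref{prop:reg} provides the required map $\Phi$. It is nonconstant because $E(\Phi)=L_k>0$. \qed

\appendix
\section{The inequality on the sphere}\label{app}

The proof of $L_k(\Sph^2)\le8\pi k$ in \cite{KNPP21} relies on the existence theorem of \cite{Pet18}. We repeat its induction using Proposition~\ref{prop:reg} and Lemma~\ref{lem:atoms} instead; neither depends on Proposition~\ref{prop:known}(2). The inputs are as follows.
\begin{itemize}
\item The inequality holds for $k=1$ \cite{Her70} and $k=2$ \cite{Nad02,Pet14}. Both cases are proved with explicit test functions.
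\item Every nonzero $L^\infty$ measure on $\Sph^2\subset\R^3$ has a conformal image with center of mass at the origin \cite{Her70}.
\item A nonconstant harmonic map $\Phi\colon\Sph^2\to\Sph^n$ has $E(\Phi)=8\pi d$ with $d$ an integer \cite{Bar75}. If $d>1$, then $\ind(|d\Phi|^2v_g)\ge d+1$ \cite[Theorem C]{Eji98}; see also \cite[Section 4]{KNPP21}. In particular, $E(\Phi)\le8\pi\ind(|d\Phi|^2v_g)$ for every $d$.
\end{itemize}

Let $k\ge3$, and assume the inequality for all smaller indices. Take a maximizing sequence in $\mathcal C_k$ with centers of mass at the origin that converges weakly$^*$ to $\mu$. If $\mu$ is continuous, Proposition~\ref{prop:reg} gives $L_k=E(\Phi)\le8\pi\ind\mu\le8\pi k$.

Otherwise $\ind\mu^c<k$ by \eqref{eq:count}. The induction hypothesis, with Proposition~\ref{prop:reg} and \eqref{eq:atom}, then gives
\[
\mu^c(\Sph^2)\le8\pi\ind\mu^c,\qquad
\mu(\{p\})\le8\pi b_p\quad\text{whenever }b_p\le k-2 .
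\]
If $b_p\le k-2$ for all $p$, summing and using \eqref{eq:count} gives $L_k\le8\pi k$. If $b_p\ge k-1$ for some $p$, then $\ind\mu^c+\sum_{q\ne p}b_q\le1\le k-2$, so $\mu(\Sph^2\setminus\{p\})\le8\pi$. Since the center of mass of $\mu$ is the origin, $\mu(\{p\})\le\mu(\Sph^2\setminus\{p\})$. Hence $L_k\le16\pi\le8\pi k$ in this case as well. \qed

\end{document}
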